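\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\V}{\mathcal V}
\newcommand{\EFc}{EF$c$}

\title{Almost Envy-Free Orientations with Few Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an orientation, each indivisible good goes to an agent on its list, the set of agents to whom it is relevant. EF1 orientations exist for monotone valuations, but the known algorithm is pseudopolynomial. We give a different existence proof, for a weaker guarantee, that leads to a polynomial-time algorithm. Suppose that all list sizes are powers of one prime, apart from lists that pairwise share at most one agent. Then some orientation is envy-free up to $c$ goods and cuts the goods of each list in only boundedly many places. Both bounds depend only on the rank and degree of the hypergraph of lists. Such an orientation can be found in polynomial time for every constant number of agents, and more generally for bounded degree and treewidth. If all list sizes are powers of the prime, we can also impose equal quotas in arbitrarily many categories, and randomize so that there is no envy ex ante. The complexity of exact EF1 orientations is not settled here.
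\end{abstract}

\section{Introduction}

When indivisible goods are divided, many goods are of use to only some of the agents. A fair allocation should not place a good with someone who has no use for it. Allocations that respect this are called \emph{orientations}. They were introduced for graphs by \citet{CFKS}, and \citet{DEGK} extended them to arbitrary lists of agents.

Deligkas et al.\ proved that an orientation that is envy-free up to one good (EF1) exists whenever the valuations are monotone. They run the envy-cycle elimination of \citet{LMMS} and, after each exchange of bundles, put back the goods that are irrelevant to their new holders. A good may be put back many times, so the running time is bounded only in terms of the number of values that a valuation takes. This number can be exponential in the number of goods, even for a constant number of agents.

Their paper ends with several questions, two of which concern us. Can an EF1 orientation be computed in polynomial time? And what can be guaranteed if the number of goods that each agent receives is prescribed? We approach both through a third question. Is there always a fair orientation with a \emph{short description}?

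\subsection{Our contribution}

Put the goods of each list on a line. Our main result (Theorem~\ref{thm:main}) gives an orientation that cuts every line in boundedly many places and is envy-free up to $c$ goods (\EFc). The bounds depend only on the largest size of a list and the largest number of lists containing one agent. They do not depend on the number of goods, the number of agents, or the valuations, which may be arbitrary monotone functions.

The theorem assumes a prime $p$ such that the lists whose sizes are not powers of $p$ pairwise share at most one agent. Lists whose sizes are powers of $p$ may overlap in any way. The assumption holds, for example, for every $r$-uniform hypergraph with $r$ a prime power, with any multiplicities. It still holds after adding arbitrary goods that are relevant to one or two agents.

We draw three consequences.
\begin{itemize}
\item An \EFc\ orientation can be computed in polynomial time for every constant number of agents. The same holds for any number of agents if degree and treewidth are bounded (Corollary~\ref{cor:alg}).
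\item If all list sizes are powers of $p$, the agents of each list can be given equal quotas in arbitrarily many categories, with the same $c$ (Corollary~\ref{cor:quota}). So approval constraints and cardinality constraints can hold together.
\item In that case there is also a lottery over such orientations that is envy-free ex ante, in the sense of stochastic dominance (Corollary~\ref{cor:lottery}).
\end{itemize}

The proof never exchanges bundles. We cut the goods of each list into one piece per agent, so that every agent is indifferent among \emph{all ways of combining} one piece from each of their lists. What an agent sees in another bundle is part of such a combination, and their own bundle is a whole one.

These results fall short of answering the first question. The constant $c$ is larger than one, and some patterns of list sizes are not covered.

\subsection{Related Work}

For exact EF1, \citet{DEGK} give polynomial-time algorithms for laminar lists, for identical valuations, and for boundedly many relevant goods or item types per agent. None of these covers general valuations on large overlapping lists.

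For additive valuations, \citet{BB} obtain EF1 under common category constraints. \citet{DFS} study capacities that differ between agents, and \citet{CN} study repeated matchings. For monotone valuations and a prime-power number of agents, \citet{DI} obtain nearly balanced EF2 allocations, and \citet{CRDS} obtain balanced EF1 allocations. In those two papers any agent may receive any good. Combining ex-ante and ex-post fairness was studied for additive valuations by \citet{AFSV}.

The closest work in method is on non-additive consensus division. \citet{SS} and \citet{FHSZ} divide one line into a prime number of parts of equal value using few cuts. \citet{HMMS}, \citet{DF} and \citet{DI} round such divisions to indivisible goods. \citet{IM} use a theorem of \citet{Vol} to divide several cakes at once. Our topological lemma is a standard Euler class computation for a product of spaces, in the style of \citet{FH}. We turn preferences into a doubly stochastic matrix as in \citet{Gale} and \citet{JPZ}. What we add is the consensus over combinations of pieces from different lists, its use for orientations, and a bound on the cuts that is local to each list.

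\section{Preliminaries}

There is a set $N$ of $n$ agents and a set $A$ of $m$ goods. Each good $a$ has a nonempty \emph{list} $N_a\subseteq N$, and $A_i=\{a: i\in N_a\}$ is the set of goods relevant to $i$. The valuation $\V_i$ is monotone and satisfies $\V_i(S)=\V_i(S\cap A_i)$. Algorithms are given the lists and a value oracle. An \emph{orientation} is a partition $\pi=(\pi_i)_{i\in N}$ of $A$ with $\pi_i\subseteq A_i$ for all $i$.

\begin{definition}[\EFc]
An orientation $\pi$ is \EFc\ if for all $i,j\in N$ there is $S\subseteq\pi_j$ with $|S|\le c$ and $\V_i(\pi_j\setminus S)\le\V_i(\pi_i)$.
\end{definition}

\paragraph{Lists.}
Many goods may have the same list. The \emph{rank} $r$ is the largest size of a list. The \emph{degree} $\Delta$ is the largest number of distinct lists that contain one agent. Thus $r\le n$ and $\Delta\le 2^{n-1}$. In the \emph{agent graph}, two agents are adjacent if some list contains both.

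Fix a prime $p$. A list is \emph{regular} if its size is a power of $p$, including $p^0=1$. Otherwise it is \emph{exceptional}.

\begin{definition}
An instance is \emph{$p$-admissible} if any two distinct exceptional lists share at most one agent.
\end{definition}

\paragraph{Blocks and cuts.}
Identify the agents of each regular list $T$ with the elements of a group $\Gamma_T\cong(\mathbb Z_p)^s$, where $|T|=p^s$. Split the goods with list $T$ into an arbitrary sequence of \emph{blocks}, each with at most $|T|$ goods. Choose labels $\lambda(a)\in\Gamma_T$ that are distinct within each block. For an exceptional list, order its goods arbitrarily and let each be a block by itself. Until Section~\ref{sec:quota}, the reader may take all blocks to be single goods.

\begin{definition}
An orientation is a \emph{$K$-cut orientation} if it has the following form.
\begin{itemize}
\item For each regular list $T$, the sequence of blocks is cut into at most $K+1$ intervals. Each interval has a \emph{shift} $\delta\in\Gamma_T$, and each good $a$ in it goes to agent $\lambda(a)+\delta$.
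\item For each exceptional list $E$, the sequence is cut into $|E|$ possibly empty intervals, and each agent of $E$ receives one of them.
\end{itemize}
\end{definition}

In a $K$-cut orientation, nobody receives two goods from one block. Let $\Gamma=\prod_T\Gamma_T$, where the product is over the regular lists. For $\gamma\in\Gamma$, the \emph{translate} $\pi^\gamma$ is obtained by adding $\gamma_T$ to all shifts of list $T$, for every regular $T$.

\paragraph{Fractional bundles.}
For $z\in[0,1]^A$, let $\bar\V_i(z)$ be the expected value of a random set that contains each good $a$ independently with probability $z_a$. This function is continuous and nondecreasing, and
\begin{equation}\label{eq:sandwich}
\V_i(\{a:z_a=1\})\le\bar\V_i(z)\le\V_i(\{a:z_a>0\}).
\end{equation}

\section{\EFc\ orientations for monotone valuations}

\begin{theorem}\label{thm:main}
Let $K=r(r+1)^\Delta$ and $c=2\Delta(K+1)$. For every $p$-admissible instance with monotone valuations and every choice of blocks, there is a $K$-cut orientation $\pi$ all of whose translates are \EFc.
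\end{theorem}

We first prove a topological lemma and then apply it.

\subsection{A topological lemma}

For a regular list $T$, let $X_T$ be the join of $K+1$ copies of the finite set $\Gamma_T$. A point of $X_T$ consists of weights $t_0,\dots,t_K\ge0$ with sum one and shifts $\delta_0,\dots,\delta_K\in\Gamma_T$, where $\delta_s$ is forgotten if $t_s=0$. The space $X_T$ is $(K-1)$-connected \citep[Section~4.4]{Mat}. The group $\Gamma_T$ acts on it by adding to all shifts, so $\Gamma$ acts on $X=\prod_T X_T$.

Let $Y$ be a product of simplices, possibly a single point, with barycenter $y^*$. The group $\Gamma$ acts trivially on $Y$.

\begin{lemma}\label{lem:top}
Let $W$ be a finite-dimensional real representation of $\Gamma$ with no nonzero fixed vector. Suppose that, for every $T$, the irreducible summands of $W$ on which $\Gamma_T$ acts nontrivially have total dimension at most $K$. Let $\Phi:X\times Y\to W$ be continuous and equivariant. Let $\Psi:X\times Y\to Y$ be continuous and invariant, and suppose that $\Psi(x,y)$ lies in every face of $Y$ that contains $y$. Then there is $(x,y)$ with $\Phi(x,y)=0$ and $\Psi(x,y)=y^*$.
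\end{lemma}

\begin{proof}
We use Borel equivariant cohomology with coefficients in $\mathbb F_p$; see \citet[Chapter~III]{tD}. All representations are orientable over $\mathbb F_p$, since either $p=2$ or $\Gamma$ has odd order.

We first show that the Euler class $e(W)$ has nonzero image in $H^*_\Gamma(X)$. The ring $H^*(B\Gamma)=\bigotimes_T H^*(B\Gamma_T)$ contains a polynomial ring with one variable for each factor $\mathbb Z_p$ of $\Gamma$. The variables have degree one if $p=2$ and degree two otherwise. The Euler class of a nontrivial irreducible representation is a nonzero linear form in these variables, and its degree is the dimension of the representation. It involves variables of $\Gamma_T$ only if $\Gamma_T$ acts nontrivially.

The class $e(W)$ is a product of such forms, so it is nonzero. By the assumption on dimensions, it lies in $\bigotimes_T H^{\le K}(B\Gamma_T)$. Since $X_T$ is $(K-1)$-connected, the Serre spectral sequence shows that $H^{j}(B\Gamma_T)\to H^j_{\Gamma_T}(X_T)$ is injective for $j\le K$. A tensor product of injective linear maps is injective. By the K\"unneth formula, $e(W)$ therefore stays nonzero in $H^*_\Gamma(X)=\bigotimes_T H^*_{\Gamma_T}(X_T)$.

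Now let $L$ be the linear space parallel to $Y$, with trivial action, and put $Z=W\oplus L$. Define
\[
f(x,y)=(\Phi(x,y),\ \Psi(x,y)-y^*),\qquad f_0(x,y)=(0,\ y-y^*).
\]
If $y\in\partial Y$, the segment from $y$ to $\Psi(x,y)$ lies in a proper face of $Y$, so it avoids $y^*$. Hence the straight line from $f$ to $f_0$ is an equivariant homotopy of maps of pairs
\[
(X\times Y,\ X\times\partial Y)\to(Z,\ Z\setminus\{0\}).
\]
Let $\tau$ be the equivariant Thom class of $Z$. Its pullback under $f_0$ is the cross product of $e(W)\in H^*_\Gamma(X)$ with a generator of $H^{\dim Y}(Y,\partial Y)$, which is nonzero. Thus $f^*\tau\ne0$. If $f$ had no zero, it would factor through the pair $(Z\setminus\{0\},Z\setminus\{0\})$, which would give $f^*\tau=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\paragraph{Fractional pieces.}
Place the $b$ blocks of a list at the points $\frac12,\frac32,\dots,b-\frac12$ of the segment $[0,b]$. For an interval $I=[u,w)$ and a block at position $q$, set
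\[
\mu_q(I)=\min\bigl\{1,\ \max\{0,\ \min\{q-u,\ w-q\}\}\bigr\}.
\]
This weight is continuous in $(u,w)$ and has two properties.
\begin{enumerate}
\item[(a)] If $\mu_q(I)>0$, then $q\in I$.
\item[(b)] At most two blocks have $q\in I$ and $\mu_q(I)<1$.
\end{enumerate}

Let $T$ be regular. A point $x_T\in X_T$ cuts $[0,b)$ into consecutive intervals $I_0,\dots,I_K$ of lengths $bt_0,\dots,bt_K$, with shifts $\delta_0,\dots,\delta_K$. For $j\in\Gamma_T$, define the fractional piece $z_{T,j}(x)\in[0,1]^A$ as follows. A good $a$ with list $T$, in the block at position $q$, has weight
\[
\sum_{s:\ \lambda(a)+\delta_s=j}\mu_q(I_s).
\]
All other goods have weight zero. By (a), at most one term of the sum is positive. Empty intervals contribute nothing, so $z_{T,j}$ is well defined and continuous on $X$. Moreover,
\begin{equation}\label{eq:equiv}
z_{T,j}(\gamma x)=z_{T,j-\gamma_T}(x).
\end{equation}

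Let $Y$ have one simplex with $|E|$ vertices for each exceptional list $E$. A point $y\in Y$ cuts the segment of $E$ into intervals of relative lengths $y_{E,1},\dots,y_{E,|E|}$. Let $w_{E,k}(y)\in[0,1]^A$ give each good with list $E$ its weight $\mu$ in the $k$-th interval, and every other good weight zero.

\paragraph{The consensus conditions.}
For an agent $i$, let $\Omega_i$ be the product of the groups $\Gamma_T$ over the regular lists $T\ni i$. An element $\omega\in\Omega_i$ selects one piece from each of these lists. A \emph{context} of $i$ is either the symbol $\varnothing$, with $w_\varnothing=0$, or a pair $(E,k)$ with $E\ni i$ exceptional and $1\le k\le|E|$. For each context $\kappa$ of $i$, put
\[
F_{i,\kappa}(x,y,\omega)=\bar\V_i\Bigl(w_\kappa(y)+\sum_{T\ni i\text{ regular}}z_{T,\omega_T}(x)\Bigr),
\qquad
U_{i,\kappa}(x,y)=\frac1{|\Omega_i|}\sum_{\omega\in\Omega_i}F_{i,\kappa}(x,y,\omega).
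\]

Let $W$ be the direct sum, over all pairs $(i,\kappa)$, of the space of real functions on $\Omega_i$ with sum zero. The group $\Gamma$ acts by translating the argument. It is transitive on each $\Omega_i$, so $W$ has no nonzero fixed vector. Let $\Phi(x,y)\in W$ have components $\omega\mapsto F_{i,\kappa}(x,y,\omega)-U_{i,\kappa}(x,y)$. By \eqref{eq:equiv}, $\Phi$ is equivariant and each $U_{i,\kappa}$ is invariant.

Suppose that $i$ lies in $d$ regular and $d'$ exceptional lists. The summands of $W$ that belong to $i$ have total dimension at most $r^d(1+rd')\le(r+1)^\Delta$. The group $\Gamma_T$ acts trivially on them unless $i\in T$. Hence the dimension condition of Lemma~\ref{lem:top} holds with $K=r(r+1)^\Delta$.

\paragraph{The exceptional lists.}
Fix $\varepsilon>0$. For an exceptional list $E$, an agent $i\in E$ and an index $k$, put
\[
\alpha^E_{ik}=y_{E,k}\cdot\max\Bigl\{0,\ U_{i,(E,k)}-\max_{l}U_{i,(E,l)}+\varepsilon\Bigr\}.
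\]
If $y_{E,k}=0$, then $U_{i,(E,k)}=U_{i,\varnothing}$, and by monotonicity this is at most $U_{i,(E,l)}$ for every $l$. So the maximum over $l$ is attained at some index with $y_{E,l}>0$. Every row of $\alpha^E$ therefore has a positive sum.

Divide each row by its sum to obtain a matrix $\beta^E$, and define
\[
\Psi(x,y)_{E,k}=\frac1{|E|}\sum_{i\in E}\beta^E_{ik}.
\]
The map $\Psi:X\times Y\to Y$ is continuous and invariant, and $y_{E,k}=0$ implies $\Psi(x,y)_{E,k}=0$.

Lemma~\ref{lem:top} now gives a point at which $\Phi=0$ and every $\beta^E$ is doubly stochastic. By the Birkhoff--von Neumann theorem, there are bijections $\sigma_E:E\to\{1,\dots,|E|\}$ with $\beta^E_{i,\sigma_E(i)}>0$ for all $i\in E$. Thus $\sigma_E(i)$ is within $\varepsilon$ of maximizing $U_{i,(E,\cdot)}$.

Let $\varepsilon\to0$. The space $X\times Y$ is compact and there are finitely many bijections. Passing to a subsequence, we obtain a point $(x,y)$ and bijections $\sigma_E$ such that
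\begin{align}
F_{i,\kappa}(x,y,\omega)&=U_{i,\kappa}(x,y) &&\text{for all } i,\kappa,\omega,\label{eq:cons}\\
U_{i,(E,k)}(x,y)&\le U_{i,(E,\sigma_E(i))}(x,y) &&\text{for all } E,\ i\in E,\ k.\label{eq:ef}
\end{align}

\paragraph{Rounding.}
Assign each block to the interval that contains its position. In a regular list, allocate its goods according to the shift of that interval. In an exceptional list $E$, give interval $\sigma_E(i)$ to agent $i$. This defines a $K$-cut orientation $\pi$.

Fix distinct agents $i$ and $j$. By admissibility, at most one exceptional list contains both. If there is such a list $E$, put $\kappa=(E,\sigma_E(j))$ and $\kappa'=(E,\sigma_E(i))$. Otherwise put $\kappa=\kappa'=\varnothing$. Define $\omega,\omega'\in\Omega_i$ by setting $\omega'_T=i$ for all $T$, and $\omega_T=j$ if $j\in T$ and $\omega_T=i$ otherwise.

Every good of $\pi_j\cap A_i$ has a list that contains both $i$ and $j$. Let $S$ consist of those goods of $\pi_j\cap A_i$ whose block has weight less than one in its interval. Agent $j$ has at most one good from each block. By (b), each shared list contributes at most $2(K+1)$ goods to $S$, so $|S|\le c$.

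All goods of $(\pi_j\cap A_i)\setminus S$ have weight one in the fractional bundle that defines $F_{i,\kappa}(x,y,\omega)$. By (a), the fractional bundle that defines $F_{i,\kappa'}(x,y,\omega')$ is supported on $\pi_i$. Combining \eqref{eq:sandwich}, \eqref{eq:cons} and \eqref{eq:ef}, we get
\[
\V_i(\pi_j\setminus S)\le F_{i,\kappa}(x,y,\omega)=U_{i,\kappa}(x,y)\le U_{i,\kappa'}(x,y)=F_{i,\kappa'}(x,y,\omega')\le\V_i(\pi_i).
\]
Hence $\pi$ is \EFc.

Finally, for every $\gamma\in\Gamma$, the point $(\gamma x,y)$ also satisfies \eqref{eq:cons} and \eqref{eq:ef}, with the same bijections. Its rounding is $\pi^\gamma$, so every translate is \EFc. \qed

\section{Algorithms, quotas and lotteries}

\subsection{Polynomial-time computation}

\begin{corollary}\label{cor:alg}
For $p$-admissible instances with monotone valuations, an orientation as in Theorem~\ref{thm:main} can be computed in polynomial time if $\Delta$ and the treewidth of the agent graph are bounded by constants. In particular, this holds for every constant number of agents.
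\end{corollary}

\begin{proof}
Let $w$ be the treewidth. Each list is a clique of the agent graph, so $r\le w+1$. Hence $K$ and $c$ are constants.

Form a constraint satisfaction problem with one variable for each list. Its value specifies the cuts of that list and the shifts or owners of the intervals. There are at most $(m+1)^Kr^{K+1}$ values.

Each agent $i$ contributes one constraint: in every translate, $i$ satisfies the \EFc\ condition towards all other agents. Both $\pi_i$ and the sets $\pi_j\cap A_i$ are determined by the lists that contain $i$. So the constraint involves at most $\Delta$ variables. It can be checked by trying at most $r^\Delta$ translates, $n$ agents $j$, and $(m+1)^c$ sets $S$. By Theorem~\ref{thm:main}, all constraints can be satisfied simultaneously.

Take a tree decomposition of the agent graph of width $w$. Replace each bag by the set of lists that meet it, which has size at most $(w+1)\Delta$. Each list is a clique, so the bags that meet it form a subtree. The variables of the constraint of $i$ all lie in any bag that contained $i$. The constraint problem thus has constant treewidth and domains of polynomial size, and dynamic programming solves it in polynomial time \citep{Fre}.
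\end{proof}

The algorithm only compares values of bundles. Its number of steps does not depend on the range of the valuations.

\subsection{Cardinality constraints}\label{sec:quota}

Suppose that the goods are partitioned into \emph{categories}, and that all goods of a category $C$ have the same list $N_C$. An orientation is \emph{balanced} if, for every $C$, each agent of $N_C$ receives $\lfloor |C|/|N_C|\rfloor$ or $\lceil |C|/|N_C|\rceil$ goods of $C$. The case $|C|=|N_C|$ describes repeated matchings in which each round has its own set of participants.

\begin{corollary}\label{cor:quota}
If all list sizes are powers of one prime, then a balanced \EFc\ orientation exists for all monotone valuations and any number of categories. It can be computed in polynomial time under the conditions of Corollary~\ref{cor:alg}.
\end{corollary}

\begin{proof}
Split each category $C$ into blocks of exactly $|N_C|$ goods and at most one smaller block. In a $K$-cut orientation, each agent of $N_C$ receives exactly one good from each full block and at most one from the smaller block. So every $K$-cut orientation is balanced. Apply Theorem~\ref{thm:main} and Corollary~\ref{cor:alg}.
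\end{proof}

\subsection{Lotteries}

\begin{corollary}\label{cor:lottery}
If all list sizes are powers of one prime, there is a random orientation $\rho$ that is always balanced and \EFc, and that satisfies
\[
\Pr[\V_i(\rho_i)\ge\theta]\ \ge\ \Pr[\V_i(\rho_j)\ge\theta]\qquad\text{for all agents } i,j \text{ and all } \theta\in\mathbb R.
\]
It can be sampled in polynomial time under the conditions of Corollary~\ref{cor:alg}.
\end{corollary}

\begin{proof}
Take $\pi$ from Theorem~\ref{thm:main} with the blocks of Corollary~\ref{cor:quota}. Let $\rho=\pi^\gamma$ for a uniformly random $\gamma\in\Gamma$. Every outcome is balanced and \EFc.

Fix $i$ and $j$. Define $\gamma'$ by $\gamma'_T=\gamma_T+i-j$ if $i,j\in T$, computed in $\Gamma_T$, and by $\gamma'_T=\gamma_T$ otherwise. In each shared list, $i$ receives under $\gamma'$ exactly the goods that $j$ receives under $\gamma$. Hence $\pi^\gamma_j\cap A_i\subseteq\pi^{\gamma'}_i$, and so $\V_i(\pi^\gamma_j)\le\V_i(\pi^{\gamma'}_i)$. The claim follows because $\gamma'$ is also uniform on $\Gamma$.
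\end{proof}

\section{Discussion and Open Problems}

For admissible lists, a bound on envy that is independent of the number of goods can be met by an orientation with a short description. This gives polynomial-time algorithms for arbitrary monotone valuations. When all list sizes are powers of one prime, it also gives quotas and ex-ante fairness.

The question of \citet{DEGK} about exact EF1 remains. Our proof loses up to two goods per interval, and it needs many intervals because it imposes many equalities. Reaching $c=1$ seems to require a different rounding.

A second problem is to remove the assumption on list sizes. Lemma~\ref{lem:top} works over a single field $\mathbb F_p$, so it cannot equalize the pieces of a list of size three and a list of size four at the same time. Does every instance have an \EFc\ orientation with a number of cuts bounded in terms of $n$?

Finally, our constants are exponential in the degree. Can they be made polynomial in the number of agents, and can the bound on treewidth in Corollary~\ref{cor:alg} be dropped?

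\end{document}
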